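\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\mP}{\mathcal P}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdim}{\dim_H}
\newcommand{\udim}{\overline{\dim}_B\,}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A probabilistic Takens theorem for every observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems which confirm the predictability conjecture of Schroer, Sauer, Ott and Yorke hold for a generic observable and give no information about a prescribed one. We show that for flows no genericity is needed. For every measure-preserving flow and every observable with real-analytic time series, the reconstruction in $\R^k$ by derivative coordinates, or by any controllable linear filter, determines the whole time series on the singular part of its distribution. Consequently, $k>\hdim\mu$ derivative coordinates suffice for almost sure prediction for every analytic flow, every compactly supported invariant measure $\mu$ and every analytic observable. The same is true for the two-dimensional Navier--Stokes equations with any smooth force and any position of the sensor. We also prove a power-law bound for the probability of a prediction error, which shows that ordinary delay coordinates become predictive as the delay tends to zero. For analytic diffeomorphisms, we prove the conjecture for every analytic observable after exponential smoothing with almost any small parameter.
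\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{General background}
Time-delay methods study a dynamical system $T\colon X\to X$ through a single \emph{observable} $h\colon X\to\R$, replacing an unknown state $x$ by the vector $(h(x),\dots,h(T^{k-1}x))$. For a flow one can use instead the value of the measured signal and its first $k-1$ derivatives, as in the first reconstruction, due to Packard, Crutchfield, Farmer and Shaw \cite{PCFS80}. Takens \cite{T81} proved that for a generic pair of a system and an observable, both constructions embed a compact manifold $X$ in $\R^k$ once $k>2\dim X$. Extensions to fractal and infinite-dimensional attractors were given in \cite{SYC91,Rob05}.

Schroer, Sauer, Ott and Yorke \cite{SSOY98} conjectured that for predicting \emph{almost every} state, with respect to a natural measure $\mu$, it suffices that $k$ exceeds the information dimension of $\mu$. We call this the \emph{SSOY predictability conjecture}. Bara\'nski, Gutman and \'Spiewak \cite{BGS22}, building on \cite{BGS20}, proved it for ergodic measures and showed that in general one has to use the Hausdorff dimension $\hdim\mu$. Later works cover all Lipschitz systems and give prediction error estimates \cite{BGS24a}, lower bounds for $k$ \cite{BGS24b} and regularity of the reconstruction \cite{S25}.

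All these results are proved by perturbing $h$, so they hold for a generic observable. In an experiment, however, both the system and the observable are given. The theorems say nothing about a chosen coordinate of the Lorenz system, or about the velocity at a chosen point of a fluid. The same applies to the determining functionals for dissipative equations obtained in \cite{KKZ23}. The available results for a prescribed observable transfer the genericity to the dynamics \cite{NV20}, to $k$ independent sampling times \cite{So02,KR04}, or to the entries of a linear filter \cite{AP06,GHO23}. They require $k$ to be at least about twice the dimension.

In this paper we show that for flows the phenomenon predicted in \cite{SSOY98} occurs for \emph{every} system and \emph{every} observable with analytic time series. It follows from a dichotomy which refers only to the reconstructed data: a reconstruction whose distribution is singular is predictable (Theorem~\ref{thm:main}). The threshold $k>\hdim\mu$ is a consequence (Corollaries~\ref{cor:ode} and~\ref{cor:nse}). We then prove a power-law estimate for the prediction error (Theorem~\ref{thm:error}) and a version for discrete time, in which one real parameter chosen by the observer replaces the generic observable (Theorem~\ref{thm:maps} and Corollary~\ref{cor:maps}).

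\subsection{Reconstruction maps and predictability}
Throughout, $(X,\rho)$ is a complete separable metric space and $\mu$ is a Borel probability measure on $X$. Flows $(T^t)_{t\in\R}$ are jointly Borel, and observables are bounded Borel functions. The \emph{signal} of a point $x$ is the function $y_x(t)=h(T^tx)$. We write $h^{(j)}(x)=y_x^{(j)}(0)$ if the derivative exists.

\begin{defn}\label{def:coord}
The \emph{derivative coordinate map} of order $k$ is
\[
\phi=(h,h^{(1)},\dots,h^{(k-1)})\colon X\to\R^k.
\]
Let $A$ be a real $k\times k$ matrix whose eigenvalues have negative real parts, and let $b\in\R^k$ be such that $b,Ab,\dots,A^{k-1}b$ span $\R^k$ (the pair $(A,b)$ is \emph{controllable}). The corresponding \emph{filter coordinate map} is
\[
\phi(x)=\int_0^\infty e^{sA}b\;h(T^{-s}x)\,ds .
\]
Thus $z(t)=\phi(T^tx)$ is the state of the linear filter $\dot z=Az+b\,y_x$.
\end{defn}

\begin{rem}[{\bf Smoothed delays}]\label{rem:gamma}
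For $\tau>0$, the cascade $\tau\dot z_1=y_x-z_1$, $\tau\dot z_j=z_{j-1}-z_j$ (the gamma memory of \cite{dVP92}) is controllable. Its coordinates
\[
\phi_j(x)=\int_0^\infty\frac{s^{j-1}e^{-s/\tau}}{(j-1)!\,\tau^j}\,h(T^{-s}x)\,ds,\qquad j=1,\dots,k,
\]
are averages of past measurements with mean delays $\tau,2\tau,\dots,k\tau$.
\end{rem}

The second part of the next definition comes from \cite{SSOY98}.

\begin{defn}\label{def:predict}
Let $\phi\colon X\to\R^k$ be a Borel map. We say that $\phi$ \emph{determines} a map $g$ on a Borel set $X'\subset X$ if, after removing from $X'$ a Borel set of zero $\mu$-measure, $\phi(x)=\phi(x')$ implies $g(x)=g(x')$ for $x,x'\in X'$. If $X'=X$, we omit it.

For a bounded Borel map $g\colon X\to\R^m$ and $z\in\supp\phi_*\mu$, let $\sigma_\eps(z;g)$ be the standard deviation of $g$ with respect to $\mu$ conditioned on $\phi^{-1}(B(z,\eps))$. For bounded $\phi$, the point $z$ is \emph{predictable} with horizon $t$ if $\sigma_\eps(z;\phi\circ T^t)\to0$ as $\eps\to0$.
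\end{defn}

\subsection{Main results}
The first theorem makes no assumption on the dimension, smoothness or ergodicity of the system.

\begin{thm}[{\bf Singular reconstructions are predictable}]\label{thm:main}
Let $(T^t)$ be a flow preserving $\mu$, let $h$ be an observable with real-analytic signals, and let $\phi\colon X\to\R^k$ be the derivative coordinate map or a filter coordinate map. Then for every Borel set $Z\subset\R^k$ of zero Lebesgue measure, $\phi$ determines the whole signal $x\mapsto y_x$ on $\phi^{-1}(Z)$.

In particular, if $\phi$ is bounded and $\phi_*\mu$ is singular, then for every $t\in\R$, $\phi_*\mu$-almost every point is predictable with horizon $t$.
\end{thm}

So a reconstructed attractor of zero volume always carries deterministic dynamics, almost surely. A hypothesis on the image alone is in the spirit of the `Platonic' theorems of Ott and Yorke \cite{OY03}, which concern prevalent measurement maps. Since Lipschitz maps do not increase dimension, we obtain the following.

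\begin{cor}[{\bf SSOY predictability for every analytic observable}]\label{cor:ode}
Let $X$ be a compact invariant set of a real-analytic vector field on a real-analytic Riemannian manifold, let $\mu$ be an invariant measure on $X$, and let $h$ be real-analytic near $X$. Take $k>\hdim\mu$, or assume only that $\mu$ is carried by a set of zero $\mH^k$-measure. Then the derivative coordinate map $\phi$ of order $k$ determines the signal, and almost every point is predictable with any horizon. If the signals separate the points of $X$, then $\phi$ is injective on a set of full measure.

The same holds for every filter coordinate map of order $k$ such that the eigenvalues of $A$ have real parts smaller than $-L$. Here $L\ge0$ is any number with $\rho(T^{-s}x,T^{-s}x')\le Ce^{Ls}\rho(x,x')$ for some $C$ and all $s\ge0$, $x,x'\in X$.
\end{cor}

This includes the smoothed delays of Remark~\ref{rem:gamma} for every $\tau<1/L$. The attractor of a volume-contracting flow in $\R^m$ has zero volume, so for such flows $k=m$ always suffices. For the Lorenz system, three coordinates predict every analytic observable with respect to every invariant measure.

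\begin{cor}[{\bf Navier--Stokes equations}]\label{cor:nse}
Let $X\subset L^2$ be the global attractor of the Navier--Stokes equations on the two-dimensional torus, with any viscosity and any smooth time-independent force of zero mean. Let $h$ be a bounded linear functional on $H^2$, for instance a component of the velocity at a given point. For every invariant measure $\mu$ and $k>\hdim\mu$, the derivative coordinate map of order $k$ determines the signal, and almost every point is predictable with any horizon.
\end{cor}

By \cite{CFT88}, for large Grashof numbers $G$ the condition holds whenever $k\ge cG^{2/3}(1+\log G)^{1/3}$, where $c$ is a constant.

The second conjecture in \cite{SSOY98} asserts that the probability of a prediction error decays as a power of the resolution. An upper bound of this form was proved for prevalent observables in \cite{BGS24a}. It also holds without genericity, with a smaller exponent.

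\begin{thm}[{\bf Prediction error estimate for every observable}]\label{thm:error}
In the setting of Theorem~{\rm\ref{thm:main}}, assume that the signals extend to uniformly bounded holomorphic functions on a strip around $\R$, and that $\udim\phi(X)<k$. Then for every $t\in\R$ and $\delta>0$ there exist $C,c>0$ such that the following hold.
\begin{enumerate}[$(a)$]
\item For every $\eps>0$,
\[
\mu(\{x:\sigma_\eps(\phi(x);\phi\circ T^t)>\delta\})\le C\eps^c.
\]
\item If $\phi$ is the derivative coordinate map, then for every $\tau\in(0,1)$ there is a Borel set of measure at least $1-C\tau^c$ on which
\[
\max_{0\le j<k}|h(T^{-j\tau}x)-h(T^{-j\tau}x')|\le\tau^k\quad\Longrightarrow\quad|h(T^tx)-h(T^tx')|\le\delta .
\]
\end{enumerate}
The assumptions are satisfied in Corollaries~{\rm\ref{cor:ode}} and~{\rm\ref{cor:nse}} whenever $k>\udim X$.
\end{thm}

Assertion (b) concerns ordinary delay coordinates. It says that $k>\udim X$ equally spaced measurements of a prescribed observable predict any fixed future time, with a probability of error which is polynomially small in the delay.

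We turn to discrete time. For a bijection $T\colon X\to X$ and $|a|<1$, put
\[
h_a=\sum_{n=0}^\infty\binom{n+k-1}{n}a^n\,h\circ T^{-n},\qquad
\phi_a=(h_a,\,h_a\circ T^{-1},\dots,h_a\circ T^{-(k-1)}).
\]
The time series of $h_a$ is computed from that of $h$ by applying exponential smoothing $k$ times, using only past data. The map $\phi_a$ is its ordinary $k$-delay coordinate map, written backwards in time, and $h_0=h$.

\begin{thm}[{\bf Smoothed delay coordinates for maps}]\label{thm:maps}
Let $T\colon X\to X$ be a bijection whose inverse is $L$-Lipschitz, $L\ge1$. Let $\mu$ be any Borel probability measure, $h$ any bounded Lipschitz observable, and $k>\hdim\mu$. Then for Lebesgue almost every $a\in(-1/L,1/L)$, the map $\phi_a$ determines the whole past $(h\circ T^{-n})_{n\ge0}$.
\end{thm}

Thus $k$ numbers retain all the information contained in the infinite record, and no more can be asked for an arbitrary observable. For analytic systems the record determines the future, which gives the following.

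\begin{cor}[{\bf SSOY predictability conjecture after smoothing}]\label{cor:maps}
Let $T$ be a real-analytic diffeomorphism of a compact real-analytic manifold, $\mu$ a Borel probability measure, $h$ any real-analytic observable, and $k>\hdim\mu$. Then for almost every $a$ near $0$, almost every point is predictable with horizon $1$ for the $k$-delay coordinate map $\phi_a$.
\end{cor}

For ergodic invariant measures, $\hdim\mu$ does not exceed the lower information dimension \cite[Proposition~2.1]{BGS22}. Hence in this case Corollaries~\ref{cor:ode} and~\ref{cor:maps} hold with the threshold proposed in \cite{SSOY98}.

\begin{rem}[{\bf Limitations}]
The strict inequality $k>\hdim\mu$ is needed, as the rotation flow on the circle with $h=\cos$ and $k=1$ shows. In the same example, ordinary delay coordinates with $\tau$ equal to the period do not determine the signal for any $k$. So Corollary~\ref{cor:ode} is false for unsmoothed delays with an arbitrary fixed $\tau$. We do not know whether it holds for them for almost every $\tau$; Theorem~\ref{thm:error}(b) is only an asymptotic substitute. In Theorem~\ref{thm:maps} the value $a=0$ can be exceptional: take an irrational rotation and a tent function supported on an arc of length less than $1/k$ of the circle. Finally, the exponent in Theorem~\ref{thm:error} is not expected to be sharp.
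\end{rem}

The proofs use no transversality. If a reconstruction is not predictable, then reconstructed orbits cross with different velocities on a set of positive measure. These velocities span the contact distribution of a jet space, which is bracket generating, and this forces absolute continuity. The last implication is a case of a theorem of De~Philippis, Marchese, Merlo, Pinamonti and Rindler \cite{DMMPR25} on Carnot groups, which extends results of Alberti \cite{Al93} and of De~Philippis and Rindler \cite{DR16}. Proposition~\ref{prop:singular} is the form of it that we need. We prove it by their method and claim no novelty for it. Theorem~\ref{thm:error} requires a separate argument, which adapts Guth's induction on scales \cite{Gu15} to the jet space. For signals depending linearly on finitely many parameters, the related question of dimension preservation is answered by the restricted projection theorem of Gan, Guo and Wang \cite{GGW24}, which we do not use.

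\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}, by way of a general result on random functions (Theorem~\ref{thm:random}). Section~\ref{sec:maps} deals with discrete time, and Section~\ref{sec:error} contains the proof of Theorem~\ref{thm:error}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dimensions and predictability}
We denote by $\mH^s$ the Hausdorff measure, by $\hdim\mu$ the infimum of the Hausdorff dimensions of Borel sets of full measure, and by $\udim$ the upper box-counting dimension. The Lebesgue measure of a set $E$ is $|E|$, and $\|e\|$ is the total variation of a measure $e$. If $Y\subset\R^k$ is bounded and $\udim Y<k$, then for some $\alpha\in(0,1]$ the $r$-neighbourhoods of $Y$ satisfy
\begin{equation}\label{eq:nbhd}
|Y_r|\le Cr^\alpha\qquad\text{for }0<r\le1.
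\end{equation}

\begin{lem}\label{lem:predict}
If $\phi$ determines a bounded Borel map $g\colon X\to\R^m$, then $\sigma_\eps(z;g)\to0$ as $\eps\to0$ for $\phi_*\mu$-almost every $z$.
\end{lem}

\begin{proof}
By Lusin's theorem, the full-measure set from Definition~\ref{def:predict} contains an increasing sequence of compact sets, with union of full measure, on each of which $\phi$ and $g$ are continuous. Hence $g=F\circ\phi$ almost everywhere for a bounded Borel map $F$. Then $\sigma_\eps(z;g)^2$ is at most the $\phi_*\mu$-average of $\|F-F(z)\|^2$ over $B(z,\eps)$. This tends to zero almost everywhere by the Lebesgue--Besicovitch differentiation theorem.
\end{proof}

\subsection{Reduction of filters to derivatives}\label{subsec:normal}
We write $J_ty=(y(t),y'(t),\dots,y^{(k-1)}(t))$. Let $(A,b)$ be controllable and let $\ell$ be the linear functional with $\ell(A^jb)=0$ for $j<k-1$ and $\ell(A^{k-1}b)=1$. If $\dot z=Az+bu$, then $y=\ell(z)$ satisfies
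\[
y^{(j)}=\ell(A^jz)\quad(0\le j<k),\qquad y^{(k)}=\ell(A^kz)+u .
\]
The map $z\mapsto(\ell(A^jz))_{0\le j<k}$ is invertible, because its matrix in the basis $(A^ib)$ is anti-triangular with ones on the antidiagonal.

Consequently, a filter coordinate map $\phi$ of $h$ is, up to a linear isomorphism of $\R^k$, the derivative coordinate map of the observable $\tilde h=\ell\circ\phi$. The signal of $h$ is a linear combination of the derivatives of the signal of $\tilde h$. If the signals of $h$ are analytic, or uniformly bounded and holomorphic in a strip, then so are those of $\tilde h$. Therefore it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:error} for derivative coordinates.

\subsection{The jet group}\label{subsec:group}
Let $N$ be the shift $N(z_0,\dots,z_{k-1})=(z_1,\dots,z_{k-1},0)$. Equip $\G=\R\times\R^k$ with the product and dilations
\[
(t,z)\cdot(t',z')=(t+t',\,e^{t'N}z+z'),\qquad D_r(t,z)=(rt,\,r^kz_0,\,r^{k-1}z_1,\dots,rz_{k-1}).
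\]
This is a Carnot group of step $k$ and homogeneous dimension $Q=1+k(k+1)/2$. Its Haar measure is the Lebesgue measure, and its Lie algebra is generated by the left-invariant, divergence-free vector fields
\[
V_1=\partial_t+\sum_{j=0}^{k-2}z_{j+1}\partial_{z_j},\qquad V_2=\partial_{z_{k-1}} .
\]
The \emph{jet curve} $t\mapsto(t,J_ty)$ of a function $y$ has velocity $V_1+y^{(k)}V_2$. Left translations and dilations map jet curves to jet curves and preserve the values of $y^{(k)}$.

Let $d$ be the Carnot--Carath\'eodory metric for which $V_1,V_2$ are orthonormal. Balls in $\G$ are always taken in this metric, and $0$ denotes the identity. The metric is left-invariant and is multiplied by $r$ under $D_r$, so $|B(x,r)|$ is a constant multiple of $r^Q$. The coordinate $t$ is $1$-Lipschitz, and a jet curve with $|y^{(k)}|\le2$ is $3$-Lipschitz. On bounded sets,
\begin{equation}\label{eq:ballbox}
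C^{-1}\|x-x'\|\le d(x,x')\le C\|x-x'\|^{1/k},
\end{equation}
see \cite[Chapter~5]{BLU07}. By left invariance and the formula for the product, this gives for all $(t,z)\in\G$
\begin{equation}\label{eq:ballbox2}
\begin{aligned}
d((t,z),(t,z'))&\le C\|z-z'\|^{1/k}&&\text{if }\|z-z'\|\le1,\\
\|x-(t,z)\|&\le C(1+\|z\|)\,d(x,(t,z))&&\text{if }d(x,(t,z))\le4.
\end{aligned}
\end{equation}

By \cite[Theorem~2.2]{HK12}, for every $\lambda\ge12$ there are nested Borel partitions $\mP_n$, $n\ge0$, of $\G$ into \emph{cells}, such that each $P\in\mP_n$ has a centre $x_P$ with
\[
B(x_P,\lambda^{-n}/3)\subset P\subset B(x_P,2\lambda^{-n}).
\]
We put $P^*=B(x_P,10\lambda^{-n})$. For fixed $n$ these balls have overlap bounded in terms of $k$, and $P'\subset P$ implies $(P')^*\subset P^*$.

\subsection{Two estimates from harmonic analysis}
Convolution on $\G$ is given by $f*K(x)=\int f(x')K(x'^{-1}x)\,dx'$. It satisfies $V_i(f*K)=f*V_iK$.

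\begin{thm}[{\cite{Fo75,KV71}}]\label{thm:CZ}
There are functions $K_1,K_2$ on $\G$, smooth away from $0$ and homogeneous of degree $1-Q$, such that for every $f\in C_c^\infty(\G)$,
\[
f=(V_1f)*K_1+(V_2f)*K_2\qquad\text{and}\qquad
|\{|(V_jf)*K_i|>s\}|\le\frac Cs\|f\|_{L^1}
\]
for all $i,j\in\{1,2\}$ and $s>0$.
\end{thm}

Here $K_i=V_i^R\Phi$, where $\Phi$ is the fundamental solution of $V_1^2+V_2^2$ (logarithmic for $k=1$) and $V_i^R$ is the right-invariant field equal to $V_i$ at $0$. The inequality is the weak type $(1,1)$ bound for convolution with $V_j^RK_i$, a homogeneous distribution of degree $-Q$ which is smooth away from $0$; see also \cite[Chapters~I and~XIII]{St93}.

The second estimate is a standard $L^p$-improving bound. Let $\mathbf e=(0,\dots,0,1)\in\R^k$ and $\gamma(t)=\int_0^te^{-sN}\mathbf e\,ds$. The coordinates of $\gamma$ are $\pm t^j/j!$, $j=1,\dots,k$.

\begin{lem}\label{lem:improving}
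Let $1/p=(k^2+1)/(2k^2)$. For bounded, compactly supported Borel functions $G_0,G_1\ge0$ on $\R^k$,
\[
\int_{-3}^3\int_{\R^k}G_0(v)\,G_1(v-\gamma(t))\,dv\,dt\le C\|G_0\|_{L^p}\|G_1\|_{L^p}.
\]
\end{lem}

\begin{proof}
For $k=1$ this is Fubini's theorem. For $k\ge2$, van der Corput's lemma gives $|\int_{-3}^3e^{i\xi\cdot\gamma(t)}dt|\le C(1+\|\xi\|)^{-1/k}$. By Plancherel's theorem, the integral is at most $C\|G_0\|_{H^{-1/(2k)}}\|G_1\|_{H^{-1/(2k)}}$. It remains to use the Sobolev embedding $L^p(\R^k)\subset H^{-1/(2k)}(\R^k)$.
\end{proof}

\section{Proof of the predictability theorem}\label{sec:main}

We deduce Theorem~\ref{thm:main} from the following result, which does not assume stationarity.

\begin{thm}[{\bf Singular jets determine the next derivative}]\label{thm:random}
Let $(\Omega,\PP)$ be a probability space, $I$ an open interval, and $y,u\colon I\times\Omega\to\R$ measurable. Assume that every $y(\cdot,\omega)$ is of class $C^{k-1}$, and that its derivative of order $k-1$ is locally absolutely continuous with derivative $u(\cdot,\omega)$. Then for almost every $t\in I$ there is a Borel function $F_t\colon\R^k\to\R$ such that for every Borel set $Z\subset\R^k$ with $|Z|=0$,
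\[
u(t)=F_t(J_ty)\qquad\text{almost surely on the event }\{J_ty\in Z\}.
\]
\end{thm}

The analytic ingredient says that a singular measure cannot be almost invariant along both $V_1$ and $V_2$.

\begin{prop}[{cf.~\cite{DR16,DMMPR25}}]\label{prop:singular}
Let $U\subset\G$ be open and let $m\ge0$ be a finite measure whose support is a compact subset of $U$ of zero Lebesgue measure. Let $e=(e_{ij})$ be a $2\times2$ matrix of finite signed measures on $U$ such that, in the sense of distributions on $U$,
\[
V_im=V_1e_{i1}+V_2e_{i2},\qquad i=1,2.
\]
Then $\|m\|\le C\|e\|$, where $C$ depends only on $k$.
\end{prop}

\begin{proof}
We first find $\theta\in(0,1)$ such that, whenever $B(x,4r)\subset U$,
\begin{equation}\label{eq:local}
m(B(x,r))\le C\eta^\theta M^{1-\theta},\qquad\text{where }\eta=|e|(B(x,2r)),\quad M=\eta+m(B(x,2r)).
\end{equation}
The equations are invariant under left translations and dilations, so we may take $x=0$ and $r=1$. Write $B_s=B(0,s)$. Only upper bounds by $\eta$ will be used, so we may also assume $\eta>0$.

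Fix $\chi\in C_c^\infty(B_2)$ and $\zeta\in C_c^\infty(B_3)$ with values in $[0,1]$, equal to $1$ on $B_1$ and $B_2$ respectively. Then
\[
V_i(\chi m)=\sum_jV_j(\chi e_{ij})+g_i,\qquad g_i=(V_i\chi)m-\sum_j(V_j\chi)e_{ij},\qquad\|g_i\|\le CM .
\]
Put $F=g_1*K_1+g_2*K_2$ and fix $1<q<Q/(Q-1)$. Since $K_i\in L^q_{\rm loc}$, we have $\|F\|_{L^q(B_4)}\le CM$.

Let $\psi_n$ be a smooth approximate identity with supports shrinking to $0$. Convolution with $\psi_n$ on the left commutes with $V_1,V_2$, so Theorem~\ref{thm:CZ} gives
\begin{equation}\label{eq:decomp}
\psi_n*(\chi m)=W_n+\psi_n*F,\qquad W_n=\sum_{i,j}\big(V_j(\psi_n*(\chi e_{ij}))\big)*K_i,
\end{equation}
and $|\{|W_n|>s\}|\le C\eta/s$ for $s>0$. The left-hand side of \eqref{eq:decomp} is supported in sets shrinking to a compact null set, so it tends to zero in Lebesgue measure. Also $\psi_n*F\to F$ in $L^1(B_3)$. Hence $W_n\to-F$ in measure on $B_3$, and
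\[
|\{|F|>s\}\cap B_3|\le C\eta/s .
\]
Splitting the integral at the level $s=\sqrt{\eta M}$ and using H\"older's inequality, we get
\begin{equation}\label{eq:F}
\int_{B_3}|F|\le Cs+CM(\eta/s)^{1-1/q}\le C\eta^\theta M^{1-\theta},\qquad\theta=\tfrac12(1-\tfrac1q).
\end{equation}
Next, let $\check K_i(x)=K_i(x^{-1})$. The functions $\zeta*\check K_i$ are smooth, so
\[
\Big|\int\zeta W_n\Big|=\Big|\sum_{i,j}\int\big(\psi_n*(\chi e_{ij})\big)\,V_j(\zeta*\check K_i)\Big|\le C\eta .
\]
Multiply \eqref{eq:decomp} by $\zeta$, integrate and let $n\to\infty$. Together with \eqref{eq:F}, this proves \eqref{eq:local}.

Now take $r$ so small that $B(x,4r)\subset U$ for all $x\in\supp m$, and choose a maximal $r$-separated subset of $\supp m$. The balls of radius $r$ around its points cover $\supp m$, and the doubled balls have bounded overlap. Summing \eqref{eq:local} and using H\"older's inequality gives
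\[
\|m\|\le C\|e\|^\theta(\|e\|+\|m\|)^{1-\theta},
\]
which implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:random}}]
Exhausting $I$ by relatively compact subintervals, we may assume that $I$ is bounded and $\int_I|u|\,dt<\infty$ for every $\omega$. The assertion does not change if $\PP$ is replaced by an equivalent measure. So we may assume that $u$ is integrable with respect to $\mathbf P=dt\otimes\PP$. Put
\[
\Gamma(t,\omega)=(t,J_ty(\cdot,\omega)),\qquad\nu=\Gamma_*\mathbf P .
\]
For an event $B\subset\Omega$, define Borel functions $\alpha_B,\beta_B\in L^1(\nu)$ by
\[
\alpha_B\,\nu=\Gamma_*(\mathbf 1_B\,\mathbf P),\qquad\beta_B\,\nu=\Gamma_*(\mathbf 1_Bu\,\mathbf P),
\]
and set $F=\beta_\Omega$. For $\varphi\in C_c^\infty(I\times\R^k)$ we have $\frac d{dt}\varphi(\Gamma)=(V_1\varphi)(\Gamma)+u\,(V_2\varphi)(\Gamma)$. Integrating over $I\times B$, we obtain
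\begin{equation}\label{eq:transport}
V_1(\alpha_B\nu)+V_2(\beta_B\nu)=0\qquad\text{on }I\times\R^k .
\end{equation}
Write $\nu=f\,dx+\nu|_S$, where $S\subset I\times\R^k$ is a Borel set with $|S|=0$.

\smallskip
\noindent{\bf Claim.} For every event $B$, we have $\beta_B=\alpha_BF$ $\nu$-almost everywhere on $S$.

\smallskip
Suppose not, and consider the matrix-valued function
\[
\Theta=\begin{pmatrix}1&F\\ \alpha_B&\beta_B\end{pmatrix}.
\]
For some $R>0$, the set of points of $S$ at which $\Theta$ is invertible with $\|\Theta^{-1}\|\le R$ has positive $\nu$-measure. Let $\eta>0$. This set contains a compact set $E$ with $\nu(E)>0$, on which $\|\Theta-\Theta_0\|\le\eta$ for a constant matrix $\Theta_0$ with $\|\Theta_0^{-1}\|\le R$. Choose an open set $U$ with $E\subset U\subset I\times\R^k$ and $\int_{U\setminus E}\|\Theta\|\,d\nu\le\eta\,\nu(E)$. Put
\[
m=\nu|_E,\qquad e=\mathrm{Id}\cdot m-\Theta_0^{-1}\Theta\,\nu|_U .
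\]
Then $\|e\|\le CR\eta\|m\|$. By \eqref{eq:transport}, applied to $\Omega$ and to $B$, each row $(n_1,n_2)$ of the matrix measure $\Theta\nu$ satisfies $V_1n_1+V_2n_2=0$. The same is true for the rows of $\Theta_0^{-1}\Theta\nu$, which means that $V_im=\sum_jV_je_{ij}$ on $U$. Proposition~\ref{prop:singular} gives $\|m\|\le CR\eta\|m\|$. This is impossible for small $\eta$, and the claim is proved.

\smallskip
By the claim, for every event $B$ and every interval $I'\subset I$,
\[
\int_{I'\times B}(u-F(\Gamma))\,\mathbf 1_S(\Gamma)\,d\mathbf P=\int_{S\cap(I'\times\R^k)}(\beta_B-\alpha_BF)\,d\nu=0 .
\]
The sets $I'\times B$ form a $\pi$-system generating the product $\sigma$-algebra. Hence $u=F(\Gamma)$ almost everywhere on $\Gamma^{-1}(S)$.

Let $S_t=\{z:(t,z)\in S\}$. By Fubini's theorem, for almost every $t$ we have $u(t)=F(t,J_ty)$ almost surely on $\{J_ty\in S_t\}$. Moreover, by the uniqueness of disintegration, for almost every $t$ the law of $J_ty$ restricted to $\R^k\setminus S_t$ equals $f(t,\cdot)\,dz$. For such $t$, the event $\{J_ty\in Z\setminus S_t\}$ has probability zero whenever $|Z|=0$. Thus $F_t=F(t,\cdot)$ has the required property.
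\end{proof}

\begin{cor}\label{cor:random}
Let $y\colon I\times X\to\R$ be Borel and real-analytic in $t\in I$. Then for almost every $t\in I$ and every Borel set $Z\subset\R^k$ with $|Z|=0$, the map $x\mapsto J_ty(\cdot,x)$ determines the function $y(\cdot,x)$ on the set $\{J_ty\in Z\}$.
\end{cor}

\begin{proof}
For each $j\ge0$, apply Theorem~\ref{thm:random} with $k+j$ in place of $k$, and take $t$ outside the union of the exceptional sets. The set $Z\times\R^j$ is null in $\R^{k+j}$. So, almost everywhere on $\{J_ty\in Z\}$, the derivative $y^{(k+j)}(t)$ is a function of the derivatives of lower order. By induction, off one null set, $J_ty$ determines all derivatives at $t$. These determine $y$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By Subsection~\ref{subsec:normal} we may assume that $\phi$ is the derivative coordinate map. Apply Corollary~\ref{cor:random} to $y(t,x)=y_x(t)$ and fix one $t$ for which its assertion holds. Since $J_ty_x=\phi(T^tx)$, the map $\phi\circ T^t$ determines the signal on $(\phi\circ T^t)^{-1}(Z)$. As $T^t$ preserves $\mu$ and shifts the signals, $\phi$ determines the signal on $\phi^{-1}(Z)$.

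If $\phi_*\mu$ is singular, we can choose $Z$ of full $\phi_*\mu$-measure. The signal determines $\phi\circ T^s$ for every $s$, so predictability follows from Lemma~\ref{lem:predict}.
\end{proof}

\begin{rem}
Analyticity was used only in the last sentence of the proof of Corollary~\ref{cor:random}. For $C^\infty$ signals, $\phi$ determines all the derivatives $h^{(j)}$ on $\phi^{-1}(Z)$. For a filter and an arbitrary bounded Borel observable, Theorem~\ref{thm:random} and Subsection~\ref{subsec:normal} show that $h=F\circ\phi$ almost everywhere on $\phi^{-1}(Z)$ for a Borel function $F$. Hence, if $\phi_*\mu$ is singular, the state of the filter almost surely solves the autonomous equation $\dot z=Az+bF(z)$.
\end{rem}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:ode}}]
By the Cauchy existence theorem and the compactness of $X$, the signals extend to uniformly bounded holomorphic functions on a strip. The derivative coordinate map is analytic near $X$, hence Lipschitz on $X$. A filter coordinate map is Lipschitz because $\int_0^\infty\|e^{sA}\|e^{Ls}ds<\infty$. In both cases $\phi$ maps a set of zero $\mH^k$-measure to a Lebesgue null set. Thus $\phi_*\mu$ is singular and Theorem~\ref{thm:main} applies. Note also that $\udim\phi(X)\le\udim X$.
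\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:nse}}]
We use the following classical facts \cite{FT79,CF88,Te97}. The attractor $X$ is bounded in every Sobolev space $H^m$, and the equations define a continuous flow on it. Its trajectories extend to uniformly bounded holomorphic $H^2$-valued functions on a fixed strip. In particular, the signals are uniformly bounded and holomorphic in that strip.

Expressing time derivatives through the equation, we see that $h^{(j)}$ is a continuous polynomial on $H^{2j+2}$. Hence $\phi$ is Lipschitz on $X$ with respect to the $H^{2k}$-norm. By interpolation with higher Sobolev norms, $\phi$ is H\"older continuous on $X$ with respect to the $L^2$-norm, with every exponent smaller than $1$. Therefore $\hdim\phi_*\mu\le\hdim\mu<k$, and Theorem~\ref{thm:main} applies. Again $\udim\phi(X)\le\udim X$.
\end{proof}

\section{Smoothed delay coordinates -- proof of Theorem~\ref{thm:maps}}\label{sec:maps}

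In discrete time, the smoothing parameter takes over the role of the time variable.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:maps}}]
Consider the generating function
\[
y(a,x)=\sum_{n=0}^\infty a^nh(T^{-n}x),\qquad a\in(-1,1).
\]
It is analytic in $a$. Let $W$ be the operator $g\mapsto g\circ T^{-1}$ on bounded functions. Then $y(a,\cdot)=(1-aW)^{-1}h$ and $h_a=(1-aW)^{-k}h$. Hence, for $0\le j<k$,
\[
\frac1{j!}\,\partial_a^jy(a,\cdot)=W^j(1-aW)^{-j-1}h=W^j(1-aW)^{k-1-j}h_a .
\]
The polynomials $w^j(1-aw)^{k-1-j}$, $0\le j<k$, form a basis of the space of polynomials of degree less than $k$. So $J_ay(\cdot,x)$ is the image of $\phi_a(x)=(W^jh_a(x))_{0\le j<k}$ under a linear isomorphism of $\R^k$.

For $|a|<1/L$, the function $h_a$ is Lipschitz, since $\sum_n\binom{n+k-1}{n}(|a|L)^n<\infty$. As $k>\hdim\mu$, the law of $J_ay$ is singular. By Corollary~\ref{cor:random}, for almost every such $a$ the map $\phi_a$ determines the function $y(\cdot,x)$. It therefore determines its Taylor coefficients $h(T^{-n}x)$ at $0$.
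\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:maps}}]
Let $g_j(x,x')=h(T^jx)-h(T^jx')$. The ring of real-analytic functions on the compact manifold $X\times X$ is Noetherian \cite{Fr67}. So for some $n\ge0$, the function $g_{n+1}$ belongs to the ideal generated by $g_0,\dots,g_n$. Composing with $(T\times T)^{-n}$, we see that $g_1$ vanishes wherever $g_{-n},\dots,g_0$ do. Thus the past of the time series determines $h\circ T$, and hence also $\phi_a\circ T$. By Theorem~\ref{thm:maps}, $\phi_a$ determines $\phi_a\circ T$ for almost every small $a$. Now apply Lemma~\ref{lem:predict}.
\end{proof}

\section{Prediction error -- proof of Theorem~\ref{thm:error}}\label{sec:error}

The main step is the following estimate on false neighbours, which needs only finite smoothness.

\begin{thm}\label{thm:neighbours}
Let $(T^t)$ be a flow preserving $\mu$. Assume that the signals of $h$ are of class $C^{k+1}$, with all derivatives of orders $0,\dots,k+1$ bounded by a constant $M\ge1$. Assume that the derivative coordinate map $\phi$ of order $k$ satisfies $\udim\phi(X)<k$. Then there are $C,c>0$ such that for every $\eps>0$ there is a Borel set $X_\eps$ with $\mu(X\setminus X_\eps)\le C\eps^c$, on which
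\[
\|\phi(x)-\phi(x')\|\le\eps\quad\Longrightarrow\quad|h^{(k)}(x)-h^{(k)}(x')|\le3\eps^c .
\]
\end{thm}

We show that two families of jet curves with different values of $y^{(k)}$ can overlap only a little inside a set of small volume. Subsection~\ref{subsec:step} treats a bounded range of scales, and Subsection~\ref{subsec:iter} iterates the estimate. The theorems are deduced in Subsections~\ref{subsec:neigh} and~\ref{subsec:end}.

\subsection{One block of scales}\label{subsec:step}
Fix $\lambda\ge12$ and the partitions $\mP_n$ from Subsection~\ref{subsec:group}. Let $\Pi_0,\Pi_1$ be Borel measures on $C^k([-20,20])$ of mass at most $1$, such that
\begin{equation}\label{eq:control}
\sup|y^{(k)}-i|\le\lambda^{-k}\qquad\text{for $\Pi_i$-almost every }y,\quad i=0,1.
\end{equation}
Let $m_i$ be the image of $dt\otimes\Pi_i$ under $(t,y)\mapsto(t,J_ty)$. For a cell $P$ put
\[
a(P)=\sqrt{m_0(P^*)\,m_1(P^*)}.
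\]
In this subsection and the next one, $C$ denotes constants depending only on $k$, while $C_\lambda$ may also depend on $\lambda$. By the Cauchy--Schwarz inequality and bounded overlap,
\begin{equation}\label{eq:trivial}
\sum_{P\in\mP_n}a(P)\le C,\qquad\sum_{P'\in\mP_{n'},\,P'\subset P}a(P')\le C\,a(P)\quad\text{for }P\in\mP_n,\ n'\ge n .
\end{equation}
The next lemma allows us to insert a weight in the second inequality. Set $c_0=1/(k^2+1)$.

\begin{lem}\label{lem:block}
Let $P\in\mP_n$ meet $\{|t|\le1\}$. Let $w\ge0$ be a function on $P$, constant on the cells of $\mP_{n+1}$, with $\int_Pw\le|P|$. Then
\[
\sum_{P'\in\mP_{n+k},\,P'\subset P}w(P')^{c_0}\,a(P')\le C\,a(P).
\]
\end{lem}

\begin{proof}
A left translation and a dilation preserve \eqref{eq:control} and multiply both sides by the same factor. So we may assume that $n=0$, $x_P=0$, and the curves are defined for $|t|\le10$. Put $s=\lambda^{-k}$. All the balls $(P')^*$ in the sum lie in $B(0,3)$.

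Call $y$ \emph{relevant} if its jet curve meets $B(0,3)$. This curve is $3$-Lipschitz, so it spends at least one unit of time in $P^*$. Hence
\begin{equation}\label{eq:relevant}
\Pi_i(\{y\text{ relevant}\})\le m_i(P^*).
\end{equation}
Define $\pi_i(t,z)=e^{-tN}z-i\gamma(t)$ for $i=0,1$. Then $\frac d{dt}\pi_i(t,J_ty)=(y^{(k)}(t)-i)\,e^{-tN}\mathbf e$. By \eqref{eq:control}, for $\Pi_i$-almost every $y$,
\begin{equation}\label{eq:fibre}
\|\pi_i(t,J_ty)-J_0y\|\le Cs\qquad\text{for }|t|\le3 .
\end{equation}

Divide $\R^{k+1}$ into Euclidean cubes $q$ of side $s$. Let $U_q$ be the union of those balls $(P')^*$ from the sum for which $x_{P'}\in q$, and consider only the cubes with $U_q\ne\emptyset$. They lie in a bounded subset of $\{|t|\le3\}$. By \eqref{eq:ballbox}, the set $q\cup U_q$ has Euclidean diameter at most $Cs$. So a curve meeting $U_q$ is relevant and spends time at most $Cs$ in $U_q$. By \eqref{eq:fibre}, it satisfies $\|J_0y-\pi_i(x)\|\le C_1s$ for all $x\in q$, where $C_1=C_1(k)$. Consequently,
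\[
m_i(U_q)\le Cs^{k+1}g_i(\pi_i(x))\qquad\text{for all }x\in q,
\]
where
\[
g_i(v)=s^{-k}\,\Pi_i(\{y\text{ relevant}:\|J_0y-v\|\le C_1s\}).
\]
The functions $g_i$ are bounded and compactly supported, and $\|g_i\|_{L^1}\le Cm_i(P^*)$ by \eqref{eq:relevant}.

By \eqref{eq:ballbox} again, $q$ has $d$-diameter at most $Cs^{1/k}=C/\lambda$. This is the reason for using blocks of $k$ scales. Hence, for a suitable $C_2=C_2(k)$, the function
\[
\tilde w=\sum_{P''\in\mP_1,\,P''\subset P}w(P'')\,\mathbf 1_{B(x_{P''},\,C_2/\lambda)}
\]
satisfies $\tilde w\ge w(P')$ on $q$ whenever $x_{P'}\in q$. Moreover, $\int\tilde w\le C\int_Pw\le C$.

By the Cauchy--Schwarz inequality and bounded overlap, the sum of $a(P')$ over $x_{P'}\in q$ is at most $C\sqrt{m_0(U_q)m_1(U_q)}$. Therefore the sum in the lemma is at most
\[
C\int_{|t|\le3}\tilde w^{c_0}\sqrt{(g_0\circ\pi_0)(g_1\circ\pi_1)}
\le C\Big(\int_{|t|\le3}\big((g_0\circ\pi_0)(g_1\circ\pi_1)\big)^{1/p}\Big)^{p/2}.
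\]
Here we used H\"older's inequality and the identity $1-c_0=p/2$, with $p$ from Lemma~\ref{lem:improving}. Substitute $v=e^{-tN}z$, which has Jacobian $1$, and apply Lemma~\ref{lem:improving} to $G_i=g_i^{1/p}$. This bounds the last expression by $C\sqrt{\|g_0\|_{L^1}\|g_1\|_{L^1}}\le Ca(P)$.
\end{proof}

\subsection{Iteration}\label{subsec:iter}

\begin{prop}\label{prop:overlap}
For every $\theta>0$ there is $\lambda\ge12$ such that the following holds for all $\Pi_0,\Pi_1$ satisfying \eqref{eq:control}. If $\mE\subset\mP_n$ is a finite family of cells meeting $\{|t|\le1\}$, and $E$ is their union, then
\[
\sum_{P\in\mE}a(P)\le C_\lambda\,\lambda^{\theta n}\,|E|^{c_0/k}.
\]
\end{prop}

\begin{proof}
For a cell $P$ let $\kappa(P)=|E\cap P|/|P|$. For $0\le j<n$ define a function $w_j$ on $\G$ as follows. If $P''\in\mP_{j+1}$ is contained in $P\in\mP_j$, put $w_j=\kappa(P'')/\kappa(P)$ on $P''$ when $\kappa(P)>0$, and $w_j=0$ on $P''$ otherwise. Then $w_j\le C\lambda^Q$. Each $P\in\mP_j$ with $\kappa(P)>0$ meets $\{|t|\le1\}$ and satisfies $\int_Pw_j=|P|$.

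On a cell of $\mE$, the product $w_0\cdots w_{n-1}$ telescopes to $1/\kappa(P_0)$, where $P_0\in\mP_0$ contains this cell. So the product is at least $1/(C|E|)$. Discard the fewer than $k$ factors with $j>n-k$ and group the others as
\[
W_l=\prod_{j\le n-k,\ j\equiv l\ (\mathrm{mod}\ k)}w_j,\qquad l=0,\dots,k-1 .
\]
On every cell of $\mE$, at least one of the functions $W_l$ is at least $(C_\lambda|E|)^{-1/k}$. Hence
\[
\sum_{P\in\mE}a(P)\le C_\lambda|E|^{c_0/k}\sum_{l=0}^{k-1}\sum_{P\in\mP_n}W_l(P)^{c_0}a(P).
\]
Fix $l$, and let $j$ be the largest index occurring in $W_l$. (If there is none, the inner sum is at most $C$ by \eqref{eq:trivial}.) By \eqref{eq:trivial}, we can pass from $\mP_n$ to $\mP_{j+k}$ at the cost of a factor $C$. The factors of $W_l$ other than $w_j$ are constant on the cells of $\mP_j$. So Lemma~\ref{lem:block} lets us remove $w_j$ and pass to $\mP_j$, at the cost of another factor $C$. Repeat this with $j-k,j-2k,\dots$, and finish with the first inequality in \eqref{eq:trivial}. The inner sum is thus at most $C^{n+2}$. Since $C$ does not depend on $\lambda$, we can choose $\lambda$ with $C\le\lambda^\theta$.
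\end{proof}

\subsection{False neighbours}\label{subsec:neigh}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:neighbours}}]
Let $Y=\phi(X)$ and take $\alpha\in(0,1]$ as in \eqref{eq:nbhd}. Put
\[
\theta=\frac{\alpha c_0}{2k},\qquad c=\frac{\theta}{k(2k+5)},\qquad\delta=\eps^c .
\]
Choose $\lambda$ by Proposition~\ref{prop:overlap} and put $\eta=\lambda^{-k}$. From now on, constants may depend on everything except $\eps$. We may assume that $\eps$ is small, since otherwise we can take $X_\eps=\emptyset$.

Divide $[-M,M]$ into at most $C/\delta$ intervals $I_i$ of length at most $\eta\delta/2$. Choose $\beta_i\in I_i$, and let $X_i=\{h^{(k)}\in I_i\}$. With $t_0=\eta\delta/(40M)$ we have
\begin{equation}\label{eq:class}
|y_x^{(k)}(t)-\beta_i|\le\eta\delta\qquad\text{for }x\in X_i,\ |t|\le20t_0 .
\end{equation}
Call a pair $(i,j)$ \emph{separated} if $|\beta_i-\beta_j|\ge\delta$. Let $\nu_{i,t}=(\phi\circ T^t)_*(\mu|_{X_i})$. Divide $\R^k$ into half-open cubes $q$ of side $\eps$, write $q\sim q'$ if their closures meet, and set
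\[
O_{ij}(t)=\sum_{q\sim q'}\sqrt{\nu_{i,t}(q)\,\nu_{j,t}(q')}.
\]

\smallskip
\noindent{\bf Claim.} For every separated pair, $\int_{-1}^1O_{ij}(t_0t)\,dt\le C\delta^{-2k-2}\eps^{\theta/k}$.

\smallskip
To prove this, rescale the signals by putting
\[
\tilde y_x(t)=\frac{y_x(t_0t)-\beta_i(t_0t)^k/k!}{(\beta_j-\beta_i)\,t_0^k},\qquad|t|\le20 .
\]
Let $\Pi_0$ and $\Pi_1$ be the images of $\mu|_{X_i}$ and $\mu|_{X_j}$ under $x\mapsto\tilde y_x$. By \eqref{eq:class}, they satisfy \eqref{eq:control}. We have $(t,J_t\tilde y_x)=\Psi(t,\phi(T^{t_0t}x))$, where
\[
\Psi(t,z)=(t,\Lambda(z-v(t))).
\]
Here $v$ is a polynomial curve with coefficients bounded by $C$, and $\Lambda$ is a diagonal matrix whose entries have moduli between $1/C$ and $C\Delta$, with $\Delta=\delta^{-k-1}$. For bounded $t$, the map $\Psi^{-1}$ is $C$-Lipschitz and the Jacobian of $\Psi$ is at most $C\Delta^k$. Also $\|\Psi\|\le C\Delta$ on $[-1,1]\times Y$.

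By \eqref{eq:ballbox2}, we can choose $r=\lambda^{-n}$, comparable with $(\Delta\eps)^{1/k}$, such that the sets $\Psi(\{t\}\times(q\cup q'))$ with $q\sim q'$ have $d$-diameter at most $r$. Since $c(k+1)^2<1$, we have $\Delta r\to0$ as $\eps\to0$. Let $\mE$ consist of the cells of $\mP_n$ meeting $\Psi([-1,1]\times Y)$, and let $E$ be their union. By \eqref{eq:ballbox2}, $E$ lies within Euclidean distance $C\Delta r$ of that set. Thus $\Psi^{-1}(E)\subset[-2,2]\times Y_{C\Delta r}$, and \eqref{eq:nbhd} gives
\[
|E|\le C\Delta^{k+1}r^\alpha .
\]

Fix $|t|\le1$. If $q\sim q'$ and $q$ meets $Y$, then $\Psi(\{t\}\times(q\cup q'))\subset P^*$ for some $P\in\mE$. Group the terms of $O_{ij}(t_0t)$ according to $P$. Each cube has $3^k$ neighbours, so the Cauchy--Schwarz inequality gives
\[
O_{ij}(t_0t)\le3^k\sum_{P\in\mE}\sqrt{\Pi_0(\{(t,J_ty)\in P^*\})\;\Pi_1(\{(t,J_ty)\in P^*\})}.
\]
Integrate in $t$, use the Cauchy--Schwarz inequality once more, and apply Proposition~\ref{prop:overlap}. As $(k+1)c_0/k\le1$ and $\alpha c_0/k=2\theta$, we get
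\[
\int_{-1}^1O_{ij}(t_0t)\,dt\le C\sum_{P\in\mE}a(P)\le Cr^{-\theta}(\Delta^{k+1}r^\alpha)^{c_0/k}\le C\Delta r^\theta\le C\Delta^2\eps^{\theta/k}.
\]
This proves the claim.

\smallskip
There are at most $C\delta^{-2}$ pairs. So for some $t_*\in[-t_0,t_0]$,
\begin{equation}\label{eq:total}
\sum_{(i,j)\text{ separated}}O_{ij}(t_*)\le C\delta^{-2k-4}\eps^{\theta/k}=C\eps^c .
\end{equation}
Call a point $x\in X_i$ with $\phi(T^{t_*}x)\in q$ \emph{bad} if $\nu_{j,t_*}(q')\ge\nu_{i,t_*}(q)$ for some separated pair $(i,j)$ and some $q'\sim q$. The measure of the set of bad points is at most the sum in \eqref{eq:total}.

Suppose that $x\in X_i$ and $x'\in X_j$ are not bad, and $\|\phi(T^{t_*}x)-\phi(T^{t_*}x')\|\le\eps$. Then these two images lie in cubes $q\sim q'$. The pair $(i,j)$ is not separated, since otherwise one of $x,x'$ would be bad. By \eqref{eq:class},
\[
|h^{(k)}(T^{t_*}x)-h^{(k)}(T^{t_*}x')|\le\delta+2\eta\delta\le3\eps^c .
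\]
As $T^{t_*}$ preserves $\mu$, we can take for $X_\eps$ the image under $T^{t_*}$ of the set of points which are not bad.
\end{proof}

\subsection{Conclusion}\label{subsec:end}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:error}}]
By Subsection~\ref{subsec:normal}, we may assume that $\phi$ is the derivative coordinate map. Let $\phi^n$ denote the derivative coordinate map of order $n\ge k$. By the Cauchy estimates, each $h^{(j)}$ is bounded, so $\udim\phi^n(X)\le\udim\phi(X)+n-k<n$. Apply Theorem~\ref{thm:neighbours} successively with the orders $k,\dots,n-1$. We obtain $c>0$, depending on $n$, and sets of measure at least $1-C\eps^c$ on which
\[
\|\phi(x)-\phi(x')\|\le\eps\quad\Longrightarrow\quad\|\phi^n(x)-\phi^n(x')\|\le C\eps^c .
\]

Put $g=\phi\circ T^t$. By Montel's theorem and the identity theorem, there are $n$ and $\eps_0>0$ such that $\|\phi^n(x)-\phi^n(x')\|\le\eps_0$ implies $\|g(x)-g(x')\|\le\delta/2$. Indeed, otherwise a sequence of differences $y_x-y_{x'}$ would converge to a non-zero holomorphic function which is flat at $0$. Consequently, for every $\eps>0$ there is a Borel set $X'_\eps$ with $\mu(X\setminus X'_\eps)\le C\eps^c$, on which
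\begin{equation}\label{eq:good}
\|\phi(x)-\phi(x')\|\le2\eps\quad\Longrightarrow\quad\|g(x)-g(x')\|\le\delta/2 .
\end{equation}

To prove (a), let $\nu=\phi_*\mu$, and let $\beta(z)$ be the measure of $X\setminus X'_\eps$ conditioned on $\phi^{-1}(B(z,\eps))$. The variance of $g$ is half of the mean square distance between two independent samples, so \eqref{eq:good} yields
\[
\sigma_\eps(z;g)^2\le\delta^2/8+C\beta(z).
\]
A ball of radius $\eps$ in $\R^k$ can be covered by $C$ sets of diameter less than $\eps$. Hence
\[
\int\beta\,d\nu=\int_{X\setminus X'_\eps}\int_{B(\phi(x),\eps)}\frac{d\nu(z)}{\nu(B(z,\eps))}\,d\mu(x)\le C\mu(X\setminus X'_\eps)\le C\eps^c,
\]
and (a) follows from Markov's inequality.

To prove (b), note that for $j<k$ the $j$-th backward difference quotient of $y_x$ at $0$, with step $\tau$, differs from $h^{(j)}(x)$ by at most $C\tau$. So the assumption in (b) implies $\|\phi(x)-\phi(x')\|\le C\tau$. It remains to apply \eqref{eq:good} with $\eps=C\tau$.

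The last statement of the theorem was checked in the proofs of Corollaries~\ref{cor:ode} and~\ref{cor:nse}.
\end{proof}

\end{document}
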